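\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}

\title[Higher generation, one subgroup at a time]{Higher generation from Cohen--Macaulay complexes, one subgroup at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a group act on a $d$-dimensional homotopy Cohen--Macaulay complex with a facet as fundamental domain. Br\"uck proved that the coset complex of the stabilisers of the $k$-faces of that facet is homotopy equivalent to a wedge of $(d-k)$-spheres. We give a short proof that works directly with coset complexes. We add the face stabilisers to the family one at a time, largest faces first, and observe that a face of codimension $n$ contributes only $n$-cells. Hence the coset complexes for the various $k$ are, up to homotopy, the skeleta of one contractible CW complex.
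\end{abstract}

\maketitle

\section{Introduction}

Let $\cH=(H_i)_{i\in I}$ be a finite family of subgroups of a group $G$, with repetitions allowed. The \emph{coset complex} $\CC(G,\cH)$ is the nerve of the family of all their left cosets. Its vertex set is $\coprod_{i\in I}G/H_i$, and its simplices are the sets
\[
\{gH_i: i\in J\},\qquad g\in G,\quad J\subseteq I .
\]
Following Abels and Holz \cite{AH}, we call $\cH$ \emph{$m$-generating} if $\CC(G,\cH)$ is $(m-1)$-connected.

A space is \emph{$m$-spherical} if it is homotopy equivalent to a wedge of $m$-spheres. A point counts as such a wedge for every $m\ge0$, and $(-1)$-spherical means empty. A $d$-dimensional simplicial complex $X$ is \emph{homotopy Cohen--Macaulay} if the link $\lk\sigma$ of every simplex $\sigma$ is $(d-\dim\sigma-2)$-connected. This includes the empty simplex, which has dimension $-1$ and link $X$.

\begin{thm}[Br\"uck {\cite[Theorem 2.10]{Br1}}]\label{A}
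Let $G$ act simplicially on a $d$-dimensional homotopy Cohen--Macaulay complex $X$. Suppose that a facet $C$ is a fundamental domain, that is, every orbit of simplices contains exactly one face of $C$. Then for $0\le k\le d$ the set of stabilisers
\[
\cP_k=\{G_\sigma : \sigma\subseteq C,\ \dim\sigma=k\}
\]
is $(d-k)$-generating, and $\CC(G,\cP_k)$ is $(d-k)$-spherical.
\end{thm}

Both $G$ and $X$ may be infinite, and $X$ need not be locally finite.

\subsection*{Earlier proofs}
Higher generation by the parabolic subgroups of a group with a BN-pair is due to Abels and Holz \cite[Theorem 3.3]{AH}. I know two routes to the general theorem. Both first replace the coset complex by the subcomplex $B_k$ of the barycentric subdivision of $X$ spanned by the barycentres of the simplices of dimension at least $k$.

Br\"uck uses the equivalences
\[
\CC(G,\cP_k)\simeq B_k\simeq |X|\setminus|X^{(k-1)}|.
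\]
He proves that the last space is highly connected by putting the missing open simplices back and comparing homotopy groups at each step. A separate deformation bounds its homotopy dimension \cite[Lemma 2.8]{Br1}.

A second route can be assembled from the literature. The equivalence $\CC(G,\cP_k)\simeq B_k$ follows from a nerve theorem \cite[Theorem 1.4]{AH}. The face poset of $X$ is homotopy Cohen--Macaulay, so $B_k$ is spherical by the rank-selection theorem. For finite complexes this is \cite[Theorem 11.13]{Bj}; see also \cite[Sections 3 and 4]{BWW}. Here the work lies in the quoted theorems. In particular, rank selection is proved in those sources by an induction resting on Quillen's fibre lemma. The homological counterparts in \cite{DDD} and \cite[Theorem 5.3]{Ro} also use $B_k$.

\subsection*{What is new}
We prove the following statement directly.

\begin{thm}\label{B}
Under the hypotheses of Theorem~\ref{A}, there is a contractible CW complex $Z$ such that
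\[
\CC(G,\cP_k)\simeq Z^{(d-k)}\qquad\text{for all } 0\le k\le d.
\]
\end{thm}

Theorem~\ref{A} follows because the $m$-skeleton of a contractible complex is $m$-spherical. The proof is simpler than the two above in three respects.
\begin{enumerate}
\item The passage to $B_k$ disappears. We use no subdivision, poset or skeleton complement, and no nerve, fibre or rank-selection theorem.
\item One computation, formula \eqref{key} below, gives both the connectivity and the dimension bound, for every $k$ at once.
\item The only operation is adding one subgroup to a family. The induction runs over the finitely many faces of $C$, whatever the size of $X$. Faces with equal stabilisers need no special treatment.
\end{enumerate}
The same computation also handles families of faces of mixed dimensions (Section~\ref{mixed}).

The two elementary lemmas we need are known, and we prove them in full. Lemmas \ref{add}(a) and \ref{link} are forms of the classical description of links in coset complexes; see \cite[Proposition 2.31]{OS}, which refers to Garst. Lemma~\ref{add}(b) is due to Holz; see \cite[Section 3.1]{Br2}. Adding vertices in a chosen order and reading off their links is a standard method, as in \cite{BB}, and Br\"uck also inducts on the dimension of faces. For the boundary of a polytope, the description of skeleton complements as skeleta of the dual polytope is in \cite[Proposition 3.3]{Ro}. The contribution here is to run the whole argument on the family of subgroups itself.

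\section{Textbook facts}

We use three general facts about CW complexes. To \emph{cone off} some subcomplexes means to attach a separate cone along each of them.

\medskip
\noindent\textbf{(F1)} \emph{Attaching cells of dimension greater than $m$ does not change $\pi_i$ for $i<m$.} This is cellular approximation \cite[Corollary 4.12]{Ha}.

\medskip
\noindent\textbf{(F2)} \emph{An $(m-1)$-connected CW complex of dimension at most $m$ is $m$-spherical.} This is elementary for $m\le1$, and follows from the Hurewicz and Whitehead theorems for $m\ge2$. Both earlier routes use it too.

\medskip
\noindent\textbf{(F3)} \emph{Let $Y\simeq Z$ be CW complexes, and let $Y'$ arise from $Y$ by coning off $(n-1)$-spherical subcomplexes. Then $Y'$ is homotopy equivalent to a CW complex obtained from $Z$ by attaching $n$-cells. If the subcomplexes are contractible, then $Y'\simeq Y$.}

\medskip
Fact (F3) is the homotopy invariance of gluing along subcomplexes \cite[7.5.7]{Bro}. Replace the base of each cone by a wedge of $(n-1)$-spheres, the cone by the corresponding wedge of $n$-discs, and $Y$ by $Z$. This attaches one $n$-cell to $Z$ for each sphere. The attaching maps can then be homotoped into $Z^{(n-1)}$ \cite[Proposition 0.18 and Theorem 4.8]{Ha}. For $n=0$, each cone has empty base and is itself a $0$-cell.

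\section{The proof}

For a subgroup $K\le G$, let $\cH+K$ be the family $\cH$ with $K$ added as a new member, and put $K\cap\cH=(K\cap H_i)_{i\in I}$. Note that if a family contains the whole group, its coset complex is a cone with that member as apex.

\begin{lemma}\label{add}
\leavevmode
\begin{enumerate}
\item[(a)] $\CC(G,\cH+K)$ arises from $\CC(G,\cH)$ by coning off copies of $\CC(K,K\cap\cH)$.
\item[(b)] If $K$ lies in a member of $\cH$, then $\CC(G,\cH+K)\simeq\CC(G,\cH)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The new vertices are the cosets of $K$. No two are adjacent, so each cones off its link in $\CC(G,\cH)$. These links are translates of the link of the vertex $K$, whose simplices are the sets $\{xH_i:i\in J\}$ with $x\in K$ and $J\subseteq I$. The map $xH_i\mapsto x(K\cap H_i)$ identifies this link with $\CC(K,K\cap\cH)$.

(b) Now $K$ is a member of $K\cap\cH$, so the links in (a) are cones. Apply (F3).
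\end{proof}

From now on assume the hypotheses of Theorem~\ref{A}. We regard simplices as sets of vertices, so $|C|=d+1$. The empty face of $C$ is allowed, and $G_\emptyset=G$.

\begin{lemma}\label{link}
For every $\sigma\subseteq C$ we have $G_\sigma=\bigcap_{v\in\sigma}G_v$ and
\[
\lk\sigma\cong\CC\bigl(G_\sigma,(G_{\sigma\cup\{v\}})_{v\in C\setminus\sigma}\bigr).
\]
\end{lemma}

\begin{proof}
The vertices of $C$ lie in distinct orbits. Hence, if $\sigma\subseteq gC$, then $g$ fixes $\sigma$ pointwise. This gives the first claim. Since every simplex lies in a translate of $C$, it also shows that the simplices of $\lk\sigma$ are exactly the sets $\{gv:v\in J\}$ with $g\in G_\sigma$ and $J\subseteq C\setminus\sigma$. The orbit--stabiliser bijection $gv\mapsto gG_{\sigma\cup\{v\}}$ is therefore the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Start with the empty family and add the groups $G_\sigma$, $\sigma\subseteq C$, one at a time, in order of increasing codimension $|C\setminus\sigma|$. Break ties arbitrarily.

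Consider the step at which $G_\sigma$ is added to the current family $\cH$, and let $n=|C\setminus\sigma|$. The groups $G_{\sigma\cup\{v\}}$ with $v\in C\setminus\sigma$ are already in $\cH$, so they are members of $G_\sigma\cap\cH$. Every other member $G_\sigma\cap G_\tau$ lies in one of them, because an earlier face $\tau$ has a vertex $v\notin\sigma$. Lemmas \ref{add}(b) and \ref{link} thus give
\begin{equation}\label{key}
\CC(G_\sigma,G_\sigma\cap\cH)\ \simeq\
\CC\bigl(G_\sigma,(G_{\sigma\cup\{v\}})_{v\in C\setminus\sigma}\bigr)\ \cong\ \lk\sigma .
\end{equation}
This link has dimension $n-1$ and is $(n-2)$-connected, so it is $(n-1)$-spherical by (F2). By Lemma~\ref{add}(a) and (F3), \emph{adding $G_\sigma$ amounts, up to homotopy, to attaching $n$-cells.}

Performing all the steps, we obtain a CW complex $Z=Z^{(d+1)}$ with
\[
Z^{(n)}\simeq\CC\bigl(G,(G_\sigma)_{|C\setminus\sigma|\le n}\bigr)\qquad(0\le n\le d+1).
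\]
For $n=d+1$ the family contains $G_\emptyset=G$, so $Z$ is contractible. For $n=d-k$ it consists of the $G_\sigma$ with $\dim\sigma\ge k$. It therefore arises from $\cP_k$ by adding subgroups of members of $\cP_k$, repetitions included. By Lemma~\ref{add}(b), $Z^{(d-k)}\simeq\CC(G,\cP_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Since $Z$ is contractible, $Z^{(d-k)}$ is $(d-k-1)$-connected by (F1), and hence $(d-k)$-spherical by (F2).
\end{proof}

For example, let $(\mathbb Z/2)^3$ act by sign changes on the boundary of the octahedron. Every link is a single sphere, so every coset contributes one cell. The construction gives $8,12,6,1$ cells in dimensions $0,1,2,3$, as in the dual cube.

\section{Faces of mixed dimensions}\label{mixed}

The following by-product is not needed for Theorem~\ref{A}.

\begin{cor}
Assume the hypotheses of Theorem~\ref{A} and let $0\le m\le d$. Let $\cA$ be a set of faces of $C$ such that every face of codimension $m$ contains a member of $\cA$. Then $\{G_\sigma:\sigma\in\cA\}$ is $m$-generating.
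\end{cor}

\begin{proof}
The derivation of \eqref{key} used only that each face comes after all faces properly containing it. So we may first add the faces that contain a member of $\cA$, and then the remaining faces, each batch in order of increasing codimension. After the first batch, the coset complex is homotopy equivalent to $\CC(G,\{G_\sigma:\sigma\in\cA\})$ by Lemma~\ref{add}(b). All remaining faces have codimension greater than $m$. Hence this complex can be made contractible by attaching cells of dimension greater than $m$, and (F1) applies.
\end{proof}

Taking for $\cA$ all faces of codimension $m$ recovers the higher generation statement of Theorem~\ref{A}. Taking any $m+1$ vertices of $C$ shows that their stabilisers are $m$-generating. This is the ``only if'' direction of \cite[Theorem 2.12(2)]{Br1}, which is deduced there from a separate theorem on coloured complexes.

\begin{thebibliography}{99}

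\bibitem{AH} H. Abels and S. Holz, \emph{Higher generation by subgroups}, J. Algebra \textbf{160} (1993), 310--341.

\bibitem{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{Bj} A. Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{BWW} A. Bj\"orner, M. Wachs and V. Welker, \emph{On sequentially Cohen--Macaulay complexes and posets}, arXiv:math/0702788.

\bibitem{Bro} R. Brown, \emph{Topology and Groupoids}, BookSurge, 2006.

\bibitem{Br1} B. Br\"uck, \emph{Higher generating subgroups and Cohen--Macaulay complexes}, arXiv:1901.04204. Numbering follows the arXiv text.

\bibitem{Br2} B. Br\"uck, \emph{Between buildings and free factor complexes: A Cohen--Macaulay complex for Out(RAAGs)}, arXiv:1906.05606.

\bibitem{DDD} H. Dao, J. Doolittle, K. Duna, B. Goeckner, B. Holmes and J. Lyle, \emph{Higher nerves of simplicial complexes}, arXiv:1710.06129.

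\bibitem{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{OS} R. O'Donnell and N. G. Singer, \emph{Coboundary expansion inside Chevalley coset complex HDXs}, arXiv:2411.05916.

\bibitem{Ro} R. Rowlands, \emph{Topology of complements of skeletons}, arXiv:2209.08434.

\end{thebibliography}

\end{document}
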